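\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZp{\ZZ_{>0}}
\newcommand\ZZnz{\ZZ_{\ne 0}}
\newcommand\cR{\mathcal{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cL{\mathcal{L}}
\newcommand\kk{\mathbf{k}}
\newcommand\bd{\mathbf{d}}
\newcommand\bn{\mathbf{n}}
\newcommand\bl{\boldsymbol{\ell}}
\newcommand\ee{\boldsymbol{\eta}}
\newcommand\e{\eta}
\newcommand\dd{\,\mathrm{d}}
\newcommand\Afour{{\mathbf A}_4}
\newcommand\Ga{\mathbb{G}_\mathrm{a}}
\newcommand\Gm{\mathbb{G}_\mathrm{m}}
\newcommand{\congr}[3]{{#1} \equiv {#2}\ (\mathrm{mod}\ {#3})}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
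\numberwithin{equation}{section}

\begin{document}

\title[The quartic del Pezzo surface of type $\Afour$]
{A short proof of Manin's conjecture for the split quartic del Pezzo
surface of type $\Afour$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of the theorem of Browning and Derenthal on
rational points of bounded height on a quartic del Pezzo surface with an
$\Afour$ singularity. The error term is improved to $O(B(\log B)^4)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Manin's conjecture \cite{FMT} on the number of rational points of bounded
height is now known for many singular del Pezzo surfaces. A typical proof lifts
the points to a universal torsor and then sums over the torsor variables one
after another, with a new error term to control at each stage. The purpose of
this paper is to show that most of this work can be avoided for the surface
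$S\subset\PP^4$ given by
\[
x_0x_1-x_2x_3=x_0x_4+x_1x_2+x_3^2=0.
\]
This is a split del Pezzo surface of degree $4$ over $\QQ$, whose only singular
point has type $\Afour$.

Write $U$ for the complement in $S$ of its three lines. For a rational point
with coprime integer coordinates $x_0,\dots,x_4$ put $H=\max_i|x_i|$, and let
$N_{U,H}(B)$ count the points of $U(\QQ)$ with $H\le B$. We prove the following
estimate.

\begin{theorem}
For $B\ge 3$,
\[
N_{U,H}(B)=c_{S,H}B(\log B)^5+O\big(B(\log B)^4\big),
\]
with
\[
c_{S,H}=\frac{\omega_\infty}{21600}
\prod_p\Big(1-\frac1p\Big)^6\Big(1+\frac6p+\frac1{p^2}\Big)
\]
and
\[
\omega_\infty=\int_{|r|,\,|rst|,\,|t(s^3t+r^2)|,\,|s^2t|\le1,\ 0<s\le1}
\dd r\dd s\dd t.
\]
\end{theorem}

With the error term $O(B(\log B)^{5-2/7})$ this is due to Browning and
Derenthal \cite{BD}, who also checked that $c_{S,H}$ is the constant predicted
by Peyre \cite{Peyre}. They divide the points into two families, according to
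the relative size of two torsor variables, and treat each family by its own
sequence of partial summations. The two main terms are then recombined and
evaluated by a Tauberian theorem.

Derenthal \cite{D} subsequently developed general tools for summations of this
kind. Derenthal and Frei \cite{DF} treated $S$ over imaginary quadratic fields,
with error term $O(B(\log B)^4\log\log B)$; their argument also divides into
two cases. A recent theorem of Takloo-Bighash, Tanimoto and Tschinkel
\cite[Theorem~1]{TTT} gives the leading term, without an explicit error, for a
wide class of equivariant compactifications of solvable groups. However, $S$ is
not toric, nor is it an equivariant compactification of $\Ga^2$ or of a
semidirect product $\Ga\rtimes\Gm$ (see \cite{DL} and \cite[\S~1.1]{DF}).

Our argument runs as follows. A rational point is described by five positive
integers $\e_1,\dots,\e_5$ and three further integers $u,v,w$. Once the $\e_i$
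are fixed, the height condition says that $(u/X,v/Y,w/Z)$ lies in a fixed
region $\cR$ of volume $\omega_\infty$, for certain scales $X,Y,Z$. The torsor
equation, together with the coprimality conditions attached to it, says that
$v^3w/u^2$ lies in a prescribed set of units modulo $m=\e_2\e_5$. The proof
rests on the identities
\[
X=m\e_3\e_4Y,\qquad YZ=m^2\e_1\e_3.
\]
They show that $u$ and at least one of $v,w$ range over complete sets of
residues modulo $m$. Now $v^3w/u^2$ is exactly equidistributed among the units
when $(u,w)$ varies over pairs of units, and also when $(u,v)$ does. Hence the
triples $(u,v,w)$ in a box can be counted by periodicity alone. This is
Lemma~\ref{lem:cong}, and it yields both an asymptotic formula in bounded parts
of $\cR$ and an upper bound in the unbounded part. There is no need to follow
square roots modulo $m$ through the calculation, to reconcile two main terms,
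or to use complex analysis.

Several ingredients come from earlier work. The torsor variables, their
rescaling, and the expression of $1/21600$ as a difference of two volumes are
those of \cite{BD}. So is the idea of using whichever of $v,w$ has the longer
range, which here reduces to a symmetry in the proof of Lemma~\ref{lem:cong}.
We derive the parametrisation from a fan, as in Salberger's treatment of toric
varieties \cite{Sal}. Summing over several variables at once by cutting a
region into boxes, and ending with a convolution argument, are features of Le
Boudec's work \cite{LB} on other quartic surfaces, where the box count depends
on Kloosterman sums. Bernert and Derenthal \cite{BeD} use a uniform upper bound
to remove the unbounded part of the region for the smooth quintic surface. No
result from these papers is assumed below.

All implied constants are absolute unless a dependence is indicated. A
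\emph{box} is a product of three bounded intervals, which may or may not
contain their endpoints. For $\ee=(\e_1,\dots,\e_5)$ and $\kk=(k_1,\dots,k_5)$
we write $\ee^\kk=\e_1^{k_1}\cdots\e_5^{k_5}$.

\section{Calculation of the constant}\label{sec:constant}

We first put the three factors of $c_{S,H}$ in the form in which they will
arise. The real factor is $\omega_\infty=\vol\cR$, where
\begin{align*}
h(r,s,t)&=\max\big\{|s|,\ |rst|,\ |r|,\ |s^2t|,\ |t(r^2+s^3t)|\big\},\\
\cR&=\{(r,s,t)\in\RR^3 : s>0,\ h(r,s,t)\le1\}.
\end{align*}
The rational factor is
\begin{equation}\label{eq:alpha}
\frac1{5!}\Big(\frac1{2\cdot4\cdot3\cdot2\cdot3}
-\frac1{3\cdot6\cdot4\cdot2\cdot5}\Big)=\frac1{21600}.
\end{equation}

Let $G$ denote the Euler product in the theorem. Whenever a prime $p$ is under
discussion we put $z=1/p$. For $E\subset\{1,\dots,5\}$ define
\begin{equation}\label{eq:table}
\vartheta_p(E)=
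\begin{cases}
1-z^2, & E=\emptyset,\\
(1-z)^2, & E=\{1\},\{4\},\{5\},\\
(1-z)^2(1-2z), & E=\{2\},\\
(1-z)^3, & E=\{3\},\{1,2\},\{2,3\},\{2,5\},\{3,4\},\\
0, & \text{otherwise.}
\end{cases}
\end{equation}
Taking the sets in the order listed, we find
\begin{equation}\label{eq:euler}
\begin{split}
\sum_E\vartheta_p(E)&z^{|E|}(1-z)^{5-|E|}\\
&=(1-z)^6\big((1+z)+3z+z(1-2z)+z(1-z)+4z^2\big)\\
&=(1-z)^6(1+6z+z^2),
\end{split}
\end{equation}
which is the factor of $G$ at $p$.

\section{Arithmetic functions}\label{sec:arith}

Our error terms involve the function
\[
\psi(n)=\prod_{p\mid n}(1+p^{-1/2})=\sum_{d\mid n}\frac{\mu^2(d)}{d^{1/2}}.
\]
Since $\psi(n)^4\le\sum_{d\mid n}\mu^2(d)15^{\omega(d)}d^{-1/2}$, we have
$\sum_{n\le x}\psi(n)^4\le x\prod_p(1+15p^{-3/2})$. It follows that
\begin{equation}\label{eq:psi}
\sum_{x<n\le2x}\frac{\psi(n)^4}{n}\ll1\qquad(x>0).
\end{equation}

The next lemma contains all the information about congruences that we need.

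\begin{lemma}\label{lem:cong}
Let $m\in\ZZp$, let $\gcd(a,m)=1$, and let $P\ge m$ and $Q,R>0$. Given a box
$I\times J\times K\subset[-P,P]\times[-Q,Q]\times[-R,R]$, let $C$ be the number
of $(u,v,w)\in\ZZnz^3$ in it such that
\[
\gcd(uvw,m)=1,\qquad\congr{v^3w}{au^2}{m}.
\]
Then, with $\Delta=\min\{P/m,\,Q,\,R,\,QR/m^2\}$,
\[
C=\frac{\varphi(m)^2}{m^3}|I||J||K|
+O\Big(\frac{PQR}{m}\cdot\frac{\psi(m)}{\Delta^{1/2}}\Big).
\]
If $QR\ge m^2$, then also $C\ll PQR/m$.
\end{lemma}

\begin{proof}
The homomorphisms $(u,w)\mapsto w/u^2$ and $(u,v)\mapsto v^3/u^2$, from pairs
of units to units modulo $m$, are surjective: take $u=1$ in the first and $u=v$
in the second. So if either $v$ or $w$ is fixed and coprime to $m$, the other
two variables lie in exactly $\varphi(m)$ pairs of residue classes. We use
nothing else about the congruence, and may therefore assume by symmetry that
$Q\le R$.

For each $v$ coprime to $m$, the number of pairs $(u,w)$ is
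\[
\varphi(m)\Big(\frac{|I|}m+O(1)\Big)\Big(\frac{|K|}m+O(1)\Big)
=\frac{\varphi(m)}{m^2}|I||K|+O(P+R),
\]
because $P\ge m$. There are at most $2Q$ non-zero integers $v\in J$. If
$QR\ge m^2$ then $R\ge m$, and the bound $C\ll PQR/m$ follows.

The number of non-zero multiples of $d$ in $J$ is $|J|/d+O(\min\{1,Q/d\})$, and
$\min\{1,Q/d\}\le(Q/d)^{1/2}$. By M\"obius inversion, $J$ contains
$|J|\varphi(m)/m+O(\psi(m)Q^{1/2})$ non-zero integers coprime to $m$. Thus $C$
differs from the stated main term by
\[
\ll\psi(m)Q^{1/2}\frac{PR}m+Q(P+R)
=\frac{PQR}m\Big(\frac{\psi(m)}{Q^{1/2}}+\frac mR+\frac mP\Big).
\]
This suffices, since $m/R\le(m^2/(QR))^{1/2}$ and $m/P\le(m/P)^{1/2}$.
\end{proof}

For $\ee\in\ZZp^5$ let $E_p(\ee)=\{i : p\mid\e_i\}$, and put
\[
\vartheta(\ee)=\prod_p\vartheta_p(E_p(\ee)).
\]
Then $0\le\vartheta(\ee)\le1$. The logarithmic average of $\vartheta$ is found
by a standard convolution argument.

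\begin{lemma}\label{lem:mean}
For $\kk\in\ZZp^5$ and $B\ge3$,
\[
\sum_{\ee^\kk\le B}\frac{\vartheta(\ee)}{\e_1\cdots\e_5}
=\frac{G\,(\log B)^5}{5!\,k_1\cdots k_5}+O_\kk\big((\log B)^4\big).
\]
\end{lemma}

\begin{proof}
For $x\ge1$ and integers $j\ge0$, $k\ge1$, comparing a sum of decreasing terms
with an integral gives
\[
\sum_{n^k\le x}\frac{(\log(x/n^k))^j}{n}
=\frac{(\log x)^{j+1}}{k(j+1)}+O\big((\log2x)^j\big).
\]
Applying this five times, we obtain
\[
L(x):=\sum_{\bn^\kk\le x}\frac1{n_1\cdots n_5}
=\frac{(\log x)^5}{5!\,k_1\cdots k_5}+O_\kk\big((\log 2x)^4\big).
\]
Hence, for every $\bd\in\ZZp^5$,
\begin{equation}\label{eq:L}
L(B/\bd^\kk)=\frac{(\log B)^5}{5!\,k_1\cdots k_5}
+O_\kk\big((\log B)^4\log(2d_1\cdots d_5)\big).
\end{equation}
This includes the case $\bd^\kk>B$, where the left side is zero and
$\log B\ll_\kk\log(d_1\cdots d_5)$.

Put $g_p(E)=\sum_{E'\subset E}(-1)^{|E\setminus E'|}\vartheta_p(E')$. Let
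$g(\bd)=\prod_pg_p(E_p(\bd))$ if every $d_i$ is squarefree, and $g(\bd)=0$
otherwise. Then $\vartheta(\ee)=\sum_{d_i\mid\e_i}g(\bd)$, so the sum in the
lemma equals
\[
\sum_\bd\frac{g(\bd)}{d_1\cdots d_5}L(B/\bd^\kk).
\]
From \eqref{eq:table} we have $0<g_p(\emptyset)<1$, $g_p(\{i\})\ll1/p$, and
$g_p(E)\ll1$ for all $E$. Therefore
\[
\sum_\bd\frac{|g(\bd)|}{(d_1\cdots d_5)^{2/3}}
\le\prod_p\big(1+O(p^{-4/3})\big)\ll1.
\]
We may thus insert \eqref{eq:L}, with total error $O_\kk((\log B)^4)$. Finally,
$\sum_\bd g(\bd)/(d_1\cdots d_5)=G$, because its Euler factor
$\sum_Eg_p(E)z^{|E|}$ is the left side of \eqref{eq:euler}.
\end{proof}

\section{The universal torsor}\label{sec:torsor}

In this section we translate the problem into one about integers. For
$\ee\in\ZZp^5$ and $(u,v,w)\in\ZZnz\times\ZZp\times\ZZnz$, write
\[
m=\e_2\e_5,\qquad\Pi=\e_1\cdots\e_5,\qquad F=\e_1u^2+\e_3\e_4^2v^3w,
\]
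and consider the conditions
\begin{gather}
\gcd(\e_1,\e_3\e_4)=\gcd(m,\e_4)=1,\label{eq:c1}\\
\gcd(u,v)=\gcd(u,\e_3\e_4)=\gcd(v,\e_1\e_3)=\gcd(w,\e_1\e_3\e_4)=1,
\label{eq:c2}\\
\gcd(uvw,m)=1,\qquad\gcd(F,m)=\e_5.\label{eq:c3}
\end{gather}
In the notation of \cite{BD} one has $(u,v,w)=(\alpha_2,\e_6,\e_7)$, and the
torsor equation is $F=-\e_5\alpha_1$. Define the scales
\[
X=\frac B{\ee^{(2,3,2,1,2)}},\qquad
Y=\frac B{\ee^{(2,4,3,2,3)}},\qquad
Z=\frac{\ee^{(3,6,4,2,5)}}B.
\]
They satisfy
\begin{equation}\label{eq:scales}
X=m\e_3\e_4Y,\qquad YZ=m^2\e_1\e_3,\qquad\frac{\e_2XYZ}m=\frac B\Pi.
\end{equation}
For $\cB\subset\RR^3$, let $N_{\ee}(\cB)$ be the number of
$(u,v,w)\in\ZZnz\times\ZZp\times\ZZnz$ for which
\eqref{eq:c1}--\eqref{eq:c3} hold and $(u/X,v/Y,w/Z)\in\cB$.

\begin{lemma}\label{lem:param}
We have $N_{U,H}(B)=\sum_{\ee\in\ZZp^5}N_{\ee}(\cR)+O(B)$.
\end{lemma}

\begin{proof}
The section $x_3=0$ of $S$ consists of three lines, on which $x_0=x_1=0$,
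$x_0=x_2=0$ and $x_1=x_4=0$ respectively. Every other point of $S$ has
$x_0\ne0$, and so has the form
\begin{equation}\label{eq:affine}
\big(1:xy:x:y:-y(x^2+y)\big),\qquad y\ne0.
\end{equation}
There are no further lines, since $y=0$ is the only line in the $(x,y)$-plane
on which $xy$ and $y(x^2+y)$ are both affine functions. Thus \eqref{eq:affine}
identifies $U(\QQ)$ with $\QQ\times\QQ^*$. If $x=0$ and $y=a/b$ in lowest
terms, the height is $\max\{a^2,b^2\}$. These points contribute $O(B)$, and we
now assume $x\ne0$.

Attach seven variables to seven vectors as follows:
\[
\begin{array}{ccccccc}
u&w&v&\e_4&\e_3&m&\e_1\\
(1,0)&(0,1)&(-1,1)&(-1,0)&(-1,-1)&(-1,-2)&(0,-1).
\end{array}
\]
In this cyclic order the vectors go once round the origin, and each pair of
neighbours has determinant $1$. Hence every element of $\ZZ^2$ is in exactly
one way a non-negative integral combination of the vectors whose support is
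contained in a pair of neighbours. Apply this to the pair of $p$-adic
valuations of $(x,y)$, for each prime $p$. We obtain a unique representation
\[
x=\frac u{m\e_3\e_4v},\qquad y=\frac{vw}{m^2\e_1\e_3},
\]
with $u,w\in\ZZnz$ and $v,\e_4,\e_3,m,\e_1\in\ZZp$, in which any two variables
that are not neighbours are coprime. These coprimality conditions are
\eqref{eq:c1}, \eqref{eq:c2} and the first part of \eqref{eq:c3}.

After clearing denominators, the point \eqref{eq:affine} has coordinates
\[
\big(\e_1^2m^4\e_3^3\e_4^2v,\ \ \e_1m\e_3\e_4uvw,\ \ \e_1^2m^3\e_3^2\e_4u,\ \
\e_1m^2\e_3^2\e_4^2v^2w,\ \ -wF\big).
\]
All five are divisible by $\gcd(F,m)$, and we claim that this is their greatest
common divisor. Let $p$ divide all five. A prime factor of $\e_1\e_3\e_4$
divides exactly one of the two terms of $F$ and does not divide $w$, so
$p\nmid\e_1\e_3\e_4$. The first and third coordinates give $p\mid mv$ and
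$p\mid mu$. Hence $p\mid m$, and so $p\nmid uvw$. The second and fifth
coordinates now have the same $p$-adic valuations as $m$ and $F$, which proves
the claim.

Put $\e_5=\gcd(F,m)$ and $\e_2=m/\e_5$. We then have a bijection between the
points with $x\ne0$ and the tuples $(\ee,u,v,w)$ satisfying
\eqref{eq:c1}--\eqref{eq:c3}. Let $(r,s,t)=(u/X,v/Y,w/Z)$. By \eqref{eq:scales}
we have $x=r/s$ and $y=st$, and the primitive coordinate vector has first entry
$\ee^{(2,4,3,2,3)}v=Bs$. That vector is therefore
\[
B\big(s,\ rst,\ r,\ s^2t,\ -t(r^2+s^3t)\big),
\]
and the height of the point is $Bh(r,s,t)$.
\end{proof}

We next put \eqref{eq:c2} and \eqref{eq:c3} in a form suited to
Lemma~\ref{lem:cong}. Suppose that $\ee$ satisfies \eqref{eq:c1}, and let
\[
\Omega=\{a\in(\ZZ/m\ZZ)^\times : \gcd(\e_1+\e_3\e_4^2a,m)=\e_5\}.
\]
Dividing $F$ by $u^2$ modulo $m$, we see that \eqref{eq:c3} is equivalent to
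\begin{equation}\label{eq:omega}
\gcd(uvw,m)=1,\qquad\congr{v^3w}{au^2}m\quad\text{for some $a\in\Omega$.}
\end{equation}
The class $a$ is then unique.

Let $\cL$ be the set of quadruples $\bl=(\ell_0,\dots,\ell_3)$ of squarefree
positive integers with
\[
\gcd(\ell_0,\Pi)=\gcd(\ell_1\ell_2\ell_3,m)=1,\quad
\ell_1\mid\e_3\e_4,\quad\ell_2\mid\e_1\e_3,\quad\ell_3\mid\e_1\e_3\e_4,
\]
and write $\mu(\bl)=\mu(\ell_0)\cdots\mu(\ell_3)$. On triples with
$\gcd(uvw,m)=1$, M\"obius inversion shows that the indicator function of
\eqref{eq:c2} is
\begin{equation}\label{eq:moebius}
\sum_{\substack{\bl\in\cL\\
\ell_0\ell_1\mid u,\ \ell_0\ell_2\mid v,\ \ell_3\mid w}}\mu(\bl).
\end{equation}
Here $\ell_0$ detects $\gcd(u,v)=1$. It may be taken coprime to $\Pi$, since
the other conditions already prevent a prime factor of $\Pi$ from dividing both
$u$ and $v$.

\begin{lemma}\label{lem:local}
If \eqref{eq:c1} holds, then $\#\Omega\le\e_2$ and
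\[
\frac{\#\Omega}{\e_2}\cdot\frac{\varphi(m)^2}{m^2}
\sum_{\bl\in\cL}\frac{\mu(\bl)}{\ell_0^2\ell_1\ell_2\ell_3}=\vartheta(\ee).
\]
\end{lemma}

\begin{proof}
The left side is a product of local factors, which we compare with
\eqref{eq:table}. A prime $p\nmid m$ contributes only to the sum over $\bl$.
Its factor is $1-z^2$ if $E_p(\ee)=\emptyset$, it is $(1-z)^2$ if $E_p(\ee)$ is
$\{1\}$ or $\{4\}$, and it is $(1-z)^3$ if $E_p(\ee)$ is $\{3\}$ or $\{3,4\}$.
By \eqref{eq:c1} there are no other possibilities.

Now let $p\mid m$, with $p^i\,\|\,\e_2$ and $p^j\,\|\,\e_5$. By the Chinese
remainder theorem the factor at $p$ is $(1-z)^2\kappa_p$, where $p^i\kappa_p$
counts the units $a$ modulo $p^{i+j}$ for which $b=\e_1+\e_3\e_4^2a$ satisfies
$\gcd(b,p^{i+j})=p^j$. If $p\mid\e_1\e_3$, then $b$ is always a unit, by
\eqref{eq:c1}. So $\kappa_p=1-z$ when $j=0$, in which case $E_p(\ee)$ is
$\{1,2\}$ or $\{2,3\}$, and $\kappa_p=0$ when $j>0$. If $p\nmid\e_1\e_3$, then
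$b$ runs once through the classes modulo $p^{i+j}$ with
$b\not\equiv\e_1\pmod p$. Hence $\kappa_p$ is $1-2z$, $1$ or $1-z$, according
as $E_p(\ee)$ is $\{2\}$, $\{5\}$ or $\{2,5\}$. All these values agree with
\eqref{eq:table}, and $\#\Omega/\e_2=\prod_{p\mid m}\kappa_p\le1$.
\end{proof}

\section{The main argument}\label{sec:main}

We shall show that $N_{\ee}(\cR)$ is close to
$\omega_\infty\vartheta(\ee)B/\Pi$ when $\e_1$, $Y$ and $Z$ are large, and that
it is small when $Z$ is small. If \eqref{eq:c1} fails, then $N_{\ee}$ and
$\vartheta(\ee)$ both vanish. We may therefore assume \eqref{eq:c1} in the
proofs below.

\subsection{The real region}

The region $\cR$ is unbounded only in the direction of $t$. For $T\ge1$ let
$\cR_T=\{(r,s,t)\in\cR : |t|\ge T\}$.

\begin{lemma}\label{lem:real}
Let $T\ge1$ and $\lambda>0$.
\begin{enumerate}
\item\label{it:shape} On $\cR_T$ we have $s\le2T^{-3/5}$. For given $s,t$, the
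coordinate $r$ is confined to two intervals of length $2T^{-1/2}$.
\item\label{it:tail} We have $\vol\cR_T\ll T^{-1/10}$. In particular
$\omega_\infty$ is finite.
\item\label{it:homog} The set where $s>0$ and $h\le\lambda$ has volume
$\lambda\omega_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\cR$ we have $s^3t^2\le1+r^2|t|$. Multiplying by $s^2|t|$ gives
\[
s^5|t|^3\le s^2|t|+(rst)^2\le2,
\]
which yields the bound for $s$. On $\cR_T$ we also have $|r^2+s^3t|\le1/T$.
Thus $r^2$ lies in an interval of length $2/T$, and $|r|$ lies in one of length
$(2/T)^{1/2}$. This proves (\ref{it:shape}). It follows that the part of $\cR$
with $T\le|t|\le2T$ has volume $\ll T^{-1/2}T^{-3/5}T=T^{-1/10}$, and dyadic
summation gives (\ref{it:tail}). For (\ref{it:homog}), observe that the map
$(r,s,t)\mapsto(\lambda r,\lambda s,t/\lambda)$ multiplies both $h$ and volume
by $\lambda$.
\end{proof}

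\subsection{Estimating $N_{\ee}(\cR)$ --- first step}

The number of points in $\cR_T$ obeys the same bound as its volume, uniformly
in $\ee$.

\begin{lemma}\label{lem:cusp}
For all $\ee\in\ZZp^5$ and $T\ge1$,
\[
N_{\ee}(\cR_T)\ll\frac B\Pi\,T^{-1/10}.
\]
\end{lemma}

\begin{proof}
By dyadic summation it is enough to count the triples with $T\le|w|/Z\le2T$. By
Lemma~\ref{lem:real}(\ref{it:shape}) they satisfy
\[
v\le Q:=2YT^{-3/5},\qquad|w|\le R:=2ZT.
\]
There are none unless $Q\ge1$, and in that case \eqref{eq:scales} gives
$XT^{-1/2}\ge mYT^{-3/5}\ge m/2$. For given $v,w$, the integer $u$ lies in two
intervals of length $2XT^{-1/2}$. It therefore takes $O(XT^{-1/2}/m)$ values in
each residue class modulo $m$.

So our count is $O(XT^{-1/2}/m)$ times the number of solutions of
\eqref{eq:omega} with $0<u\le m$, $0<v\le Q$ and $0<|w|\le R$. Since
$QR\ge YZ\ge m^2$, the last part of Lemma~\ref{lem:cong}, with $P=m$, bounds
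this number by $O(\#\Omega\cdot QR)$. As $\#\Omega\le\e_2$, the total is
\[
\ll\frac{XT^{-1/2}}m\cdot\e_2YZT^{2/5}=\frac B\Pi\,T^{-1/10}.\qedhere
\]
\end{proof}

\subsection{Estimating $N_{\ee}(\cR)$ --- second step}

We now count points in boxes, and then approximate $\cR$ by a union of boxes.
Put
\[
D=\min\{\e_1,Y,Z\}.
\]

\begin{lemma}\label{lem:box}
Suppose that $Y,Z,T\ge1$. For every box
$\cB\subset[-1,1]\times(0,1]\times[-T,T]$,
\[
N_{\ee}(\cB)=\frac B\Pi
\Big(\vartheta(\ee)\vol\cB+O\big(\psi(\Pi)^4TD^{-1/2}\big)\Big).
\]
\end{lemma}

\begin{proof}
Insert \eqref{eq:moebius}, and split the count according to the class
$a\in\Omega$ in \eqref{eq:omega}. Only $\ell_0\le Y$ can occur, because
$0<v\le Y$. For fixed $\bl$ and $a$, write
\[
(u,v,w)=(\ell_0\ell_1u',\ \ell_0\ell_2v',\ \ell_3w').
\]
The $\ell_i$ are units modulo $m$, so the congruence becomes
$\congr{v'^3w'}{a'u'^2}m$ for another unit $a'$. We count the triples
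$(u',v',w')$ by Lemma~\ref{lem:cong}, taking
\[
P=\frac X{\ell_0\ell_1},\qquad Q=\frac Y{\ell_0\ell_2},\qquad
R=\frac{TZ}{\ell_3}.
\]
By \eqref{eq:scales},
\[
\frac Pm=\frac Y{\ell_0}\cdot\frac{\e_3\e_4}{\ell_1}\ge1,\qquad
\frac{QR}{m^2}=\frac{T\e_1\e_3}{\ell_0\ell_2\ell_3}.
\]
Hence the lemma applies, and $\Delta\ge D/(\ell_0\ell_1\ell_2\ell_3)$. The
number of triples is
\[
\frac{XYZ}m\bigg(\frac{\varphi(m)^2}{m^2}\cdot
\frac{\vol\cB}{\ell_0^2\ell_1\ell_2\ell_3}
+O\Big(\frac{\psi(m)TD^{-1/2}}{\ell_0^{3/2}(\ell_1\ell_2\ell_3)^{1/2}}\Big)
\bigg).
\]

Multiply by $\mu(\bl)$ and sum over $a$ and $\bl$, recalling that
$XYZ/m=B/(\e_2\Pi)$ and $\#\Omega\le\e_2$. In the error term the sum over
$\ell_0$ converges, and each of $\ell_1,\ell_2,\ell_3$ contributes a factor at
most $\psi(\Pi)$. In the main term, dropping the restriction $\ell_0\le Y$
costs $O(\psi(\Pi)^3TY^{-1}B/\Pi)$, which is acceptable. The completed sum is
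evaluated in Lemma~\ref{lem:local}.
\end{proof}

\begin{lemma}\label{lem:region}
Let $\delta=1/240$. If $Y,Z\ge1$, then
\[
N_{\ee}(\cR)=\frac B\Pi
\Big(\vartheta(\ee)\omega_\infty+O\big(\psi(\Pi)^4D^{-\delta}\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $T=\lceil D^{1/24}\rceil$, and partition $[-1,1]\times(0,1]\times[-T,T]$
into $4T^{10}$ cubes of side $T^{-3}$. Let $\cR^-$ be the union of the cubes
contained in $\cR$, and $\cR^+$ the union of those that meet $\cR$. Then
\[
\cR^-\subset\cR\subset\cR^+\cup\cR_T.
\]
On each cube the five polynomials defining $h$ have partial derivatives
$O(T^2)$, so $h$ varies by $O(1/T)$. Hence $h=1+O(1/T)$ on
$\cR^+\setminus\cR^-$, and this set has volume $O(1/T)$ by
Lemma~\ref{lem:real}(\ref{it:homog}). Together with
Lemma~\ref{lem:real}(\ref{it:tail}), this gives
$\vol\cR^\pm=\omega_\infty+O(T^{-1/10})$.

Apply Lemma~\ref{lem:box} to each cube of $\cR^\pm$, and Lemma~\ref{lem:cusp}
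to $\cR_T$. Since $0\le\vartheta(\ee)\le1$, the resulting upper and lower
bounds for $N_{\ee}(\cR)$ both have the form
\[
\frac B\Pi\Big(\vartheta(\ee)\omega_\infty
+O\big(T^{-1/10}+\psi(\Pi)^4T^{11}D^{-1/2}\big)\Big).
\]
Here $T^{-1/10}\le D^{-1/240}$ and $T^{11}D^{-1/2}\ll D^{-1/24}$.
\end{proof}

\subsection{The final step}

It remains to sum over $\ee$ in Lemma~\ref{lem:param}. Since $1\le v\le Y$,
only $\ee$ with $Y\ge1$ contribute, and for these every $\e_i$ is at most $B$.
If $Z>1$ we use Lemma~\ref{lem:region}. If $Z\le1$, then $|w|\ge1$ and
Lemma~\ref{lem:cusp} give
\[
N_{\ee}(\cR)=N_{\ee}(\cR_{1/Z})\ll\frac B\Pi\,Z^{1/10}.
\]
Consequently
\begin{equation}\label{eq:final}
N_{U,H}(B)=\omega_\infty B\sum_{\ee:\ Y\ge1,\ Z>1}\frac{\vartheta(\ee)}\Pi
+O(B+B\Sigma),
\end{equation}
where
\[
\Sigma=\sum_{\ee:\ Y\ge1}
\Big(\e_1^{-\delta}+Y^{-\delta}+\min\{Z,Z^{-1}\}^\delta\Big)
\prod_{i=1}^5\frac{\psi(\e_i)^4}{\e_i}.
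\]

To bound $\Sigma$, fix $\e_2,\dots,\e_5$. Then $Y$ is proportional to
$\e_1^{-2}$ and $Z$ is proportional to $\e_1^3$. So each of the three terms in
brackets is at most $\min\{\e_1/\xi,\xi/\e_1\}^\delta$, for a suitable $\xi>0$
that is independent of $\e_1$. Splitting into the ranges
$2^j\xi<\e_1\le2^{j+1}\xi$ and using \eqref{eq:psi}, we find that the sum over
$\e_1$ is
\[
\ll\sum_{j\in\ZZ}2^{-\delta|j|}\ll1.
\]
By \eqref{eq:psi} again, each of the other four variables contributes
$O(\log B)$. Thus $\Sigma\ll(\log B)^4$.

The main term in \eqref{eq:final} is a sum over the range
\[
\ee^{(2,4,3,2,3)}\le B<\ee^{(3,6,4,2,5)}.
\]
The first monomial never exceeds the second, so this sum is the difference of
the sums in Lemma~\ref{lem:mean} for $\kk=(2,4,3,2,3)$ and $\kk=(3,6,4,2,5)$.
By \eqref{eq:alpha} we conclude that
\[
N_{U,H}(B)=\frac{\omega_\infty G}{21600}\,B(\log B)^5+O\big(B(\log B)^4\big),
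\]
which is the theorem.

\end{document}
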